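\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A weighted energy estimate and the bilinear embedding for
divergence-form operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dimension-free bilinear embedding of Carbonaro and
Dragi\v{c}evi\'c for pairs of $p$-elliptic complex matrices. It consists of two
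energy estimates and the Cauchy--Schwarz inequality, and relies only on the
$L^2$ theory of the operators. The convexity of the Nazarov--Treil function,
mollification and regularity theory are not used. The argument applies on every
open set and halves the original constant.
\end{abstract}

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ be open and $0<\lambda\leq\Lambda$. We write
$\cA_{\lambda,\Lambda}(\Omega)$ for the class of measurable
$A:\Omega\to\C^{n,n}$ which satisfy, for a.e.\ $x\in\Omega$ and all
$\xi,\sigma\in\C^n$,
\begin{equation}\label{eq:ell}
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,
\qquad
|\sk{A(x)\xi}{\sigma}|\leq\Lambda|\xi||\sigma|.
\end{equation}
For such $A$, the form $\int_\Omega\sk{A\nabla\varphi}{\nabla\psi}$ on
$H^1_0(\Omega)$ defines the operator $L_A=-\operatorname{div}(A\nabla)$ and the
semigroup $P_t^A=\exp(-tL_A)$ on $L^2(\Omega)$. Throughout, $1<p<\infty$ and
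$1/p+1/q=1$.

Dragi\v{c}evi\'c and Volberg \cite{DV} proved that, for real $A$ on $\R^n$, the
integral of $|\nabla P_t^Af||\nabla P_t^Ag|$ over space and time is at most
$C\|f\|_p\|g\|_q$, with $C$ independent of $n$. Carbonaro and Dragi\v{c}evi\'c
\cite{CD} extended this \emph{bilinear embedding} to pairs of complex matrices
under a condition they called $p$-ellipticity. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{The $p$-ellipticity condition}

Following \cite{CD}, put $\cI_p\xi=\xi+(1-2/p)\bar\xi$ for $\xi\in\C^n$, and
\[
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\,\min_{|\xi|=1}
\Re\sk{A(x)\xi}{\cI_p\xi},
\qquad
\Delta_p(A,B)=\min\{\Delta_p(A),\Delta_p(B)\}.
\]
The matrix $A$ is \emph{$p$-elliptic} if $\Delta_p(A)>0$. The condition was
found independently by Dindo\v{s} and Pipher \cite{DP}, and its non-strict
version goes back to Cialdea and Maz'ya \cite{CM}.

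\subsection{Bilinear embedding for pairs of complex matrices}

\begin{thm}\label{t:main}
Let $A,B\in\cA_{\lambda,\Lambda}(\Omega)$ satisfy $\Delta_p(A,B)>0$. Then, for
all $f\in(L^2\cap L^p)(\Omega)$ and $g\in(L^2\cap L^q)(\Omega)$,
\[
\int_0^\infty\!\!\int_\Omega|\nabla P_t^Af|\,|\nabla P_t^Bg|\,dx\,dt
\leq\frac{10}{\Delta_p(A,B)}\cdot\frac\Lambda\lambda\,\|f\|_p\|g\|_q.
\]
\end{thm}

This contains \cite[Theorem~1.1]{CD}, which is the case $\Omega=\R^n$ and
$f,g\in C_c^\infty(\R^n)$, with $20$ in place of $10$. We deduce it from a
weighted energy estimate.

\begin{thm}\label{t:weight}
Under the same assumptions, let $p\geq2$, $u=P_t^Af$ and $v=P_t^Bg$. Then
\[
\int_0^\infty\!\!\int_\Omega\big(|u|^p+|v|^q\big)^{1-2/p}\,|\nabla u|^2\,dx\,dt
\leq\frac{25}{\Delta_p(A,B)}\cdot\frac{\Lambda^2}{\lambda^2}
\big(\|f\|_p^p+\|g\|_q^q\big).
\]
\end{thm}

\subsection{Earlier proofs, and what is new}

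The proof in \cite{CD} follows the heat flow of a Bellman function $Q$ of
Nazarov and Treil \cite{NT}. This function is defined by different formulas on
$\{|\zeta|^p\leq|\eta|^q\}$ and its complement, and it is shown to be convex in
a sense adapted to $(A,B)$. To integrate by parts, one then mollifies $Q$, cuts
off in space and smooths the coefficients. Removing these approximations takes
$L^\infty$ bounds for the semigroups, off-diagonal estimates and a convergence
theorem for the operators.

In \cite{CD2} the integration by parts on $\R^n$ is simplified by means of
elliptic regularity. The same paper extends the embedding to open sets by
constructing approximations of $Q$ which have bounded Hessians and remain
$(A,B)$-convex. Morelato and Poggio \cite{MP} use another approximating
sequence, due to Poggio, and Kova\v{c} and \v{S}kreb \cite{KS} generalize $Q$
to Orlicz spaces. All these proofs rest on the $(A,B)$-convexity of $Q$ or of
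its generalization.

We work instead with the function
\begin{equation}\label{eq:model}
|\zeta|^2\big(|\zeta|^p+|\eta|^q\big)^{1-2/p},
\end{equation}
and we do not need it to be convex in any sense. The error terms in its flow are
controlled by a simpler estimate, proved beforehand. There is thus no convexity
to preserve when \eqref{eq:model} is approximated, and one explicit truncation
replaces all the approximations above. As far as we know, this use of
\eqref{eq:model} is new.

Several ingredients are borrowed. The heat-flow method comes from
\cite{PV,DV,CD}, and the use of functions with bounded Hessians to stay within
the form domain from \cite{CD2}. The function \eqref{eq:model} is modelled on
the term $|\zeta|^2|\eta|^{2-q}$ of $Q$. Weighted bounds like
Theorem~\ref{t:weight} are implicit in the estimates for the Hessian of $Q$ in
\cite{DV,CD3}; our direct proof is a Caccioppoli-type computation.
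Proposition~\ref{p:diag} is a time-integrated form of the $L^p$-dissipativity
studied in \cite{CM,CD,DP,E}. Testing with truncated powers is a standard way to
obtain it (see Egert \cite{E}), and the computation for general radial functions
appears in \cite{KS}. We prove it in full.

\subsection{Organization of the paper}

Section~\ref{s:prelim} lists the standard facts we use, and
Section~\ref{s:outline} explains the idea. Section~\ref{s:parts} contains the
integration by parts, and Section~\ref{s:powers} the first energy estimate. Both
theorems are proved in Section~\ref{s:proof}.

\section{Notation and preliminaries}\label{s:prelim}

From now on $A,B,f,g$ are as in Theorem~\ref{t:main}, and
\[
u=P_t^Af,\qquad v=P_t^Bg,\qquad \Delta=\Delta_p(A,B),\qquad
\iint=\int_0^\infty\!\!\int_\Omega dx\,dt.
\]
The inner product of $\C^n$ is linear in its first argument. Smoothness of
functions on $\C$ or $\C^2$ is meant in the real sense. We use three textbook
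facts.

\begin{itemize}
\item[(F1)] The semigroups are analytic on $L^2(\Omega)$ \cite[Chapter~1]{O}.
In particular, $t\mapsto u(t)$ belongs to $C([0,\infty);L^2)$,
$C^1((0,\infty);L^2)$ and $C((0,\infty);H_0^1)$, and
\[
\int_\Omega\partial_tu\,\bar\varphi=-\int_\Omega\sk{A\nabla u}{\nabla\varphi},
\qquad \varphi\in H_0^1(\Omega),\ t>0.
\]
The same holds for $v$ and $B$.

\item[(F2)] If $\Psi\in C^1(\C^2;\C)$ has bounded derivatives, $\Psi(0)=0$, and
$\varphi,\psi\in H_0^1(\Omega)$, then $\Psi(\varphi,\psi)\in H_0^1(\Omega)$ and
its gradient is given by the classical chain rule. (Approximate $\varphi,\psi$
by test functions, in $H^1$ and almost everywhere.)

\item[(F3)] If $\varphi\in H^1(\Omega)$, then $\nabla\varphi=0$ a.e.\ on
$\{\varphi=0\}$ \cite[Lemma~7.7]{GT}.
\end{itemize}

Since $1-2/q=-(1-2/p)$, we have $\cI_q(i\xi)=i\,\cI_p\xi$, and so
$\Delta_p=\Delta_q$ for every matrix. Theorem~\ref{t:main} is therefore
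symmetric under $(A,f,p)\leftrightarrow(B,g,q)$, and \emph{we assume from now on
that $p\geq2$}. Also $\cI_p\xi+\cI_q\xi=2\xi$, whence
$\Delta|\xi|^2\leq\Re\sk{A\xi}{\xi}$ and $\Delta\leq\Lambda$. Finally, put
\[
\gamma=1-2/p\in[0,1),\qquad\text{so that}\qquad p\gamma=p-2,\quad q\gamma=2-q,
\]
and, for $r>1$,
\[
S_r(\varphi)=r^2|\varphi|^{r-2}|\nabla\varphi|^2\ \text{ on }\{\varphi\neq0\},
\qquad S_r(\varphi)=0\ \text{ on }\{\varphi=0\}.
\]

\section{Outline of the proof}\label{s:outline}

By the Cauchy--Schwarz inequality it is enough to bound the integrals of
$|v|^{q-2}|\nabla v|^2$ and $|v|^{2-q}|\nabla u|^2$. The first bound comes from
differentiating $\|v\|_q^q$ in time. In the same way $\|u\|_p^p$ controls the
integral of $S_p(u)$.

For the second bound it is natural to differentiate $\int|u|^2|v|^{2-q}$. This
produces the error $|u|^2|v|^{-q}|\nabla v|^2$, which is too large where
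$|u|^p\gg|v|^q$. We therefore enlarge the weight $|v|^{2-q}$ to $\rho^\gamma$,
where $\rho=|u|^p+|v|^q$. Now $|u|^2\rho^\gamma\leq\rho$ everywhere, and this
inequality lets us bound all the errors by $S_p(u)+S_q(v)$, whose integral is
already known.

To make both computations rigorous, we replace every weight $w$ by the bounded
weight $w/(1+\e w)$ and let $\e\to0$.

\section{Integration by parts}\label{s:parts}

For a real function $\Phi$ of
$(\zeta,\eta)=(\zeta_1+i\zeta_2,\eta_1+i\eta_2)\in\C^2$, write
$\Phi_\zeta=\partial_{\zeta_1}\Phi+i\partial_{\zeta_2}\Phi$ and
$\Phi_\eta=\partial_{\eta_1}\Phi+i\partial_{\eta_2}\Phi$. Call $\Phi$
\emph{admissible} if it is of class $C^2$ with bounded second derivatives and
$\Phi\geq0=\Phi(0)$. In that case $\Phi_\zeta$ and $\Phi_\eta$ vanish at the
origin, so (F2) applies to them and we may define
\[
H_\Phi=\Re\sk{A\nabla u}{\nabla[\Phi_\zeta(u,v)]}
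      +\Re\sk{B\nabla v}{\nabla[\Phi_\eta(u,v)]}.
\]

\begin{lem}\label{l:flow}
If $\Phi$ is admissible, then $H_\Phi\in L^1(\Omega\times(0,\infty))$ and
\[
\iint H_\Phi\leq\int_\Omega\Phi(f,g).
\]
\end{lem}

\begin{proof}
By Taylor's formula, $z\mapsto\int_\Omega\Phi(z)$ is a $C^1$ functional on
$L^2(\Omega;\C^2)$. By (F1) and (F2), the function
$\cE(t)=\int_\Omega\Phi(u,v)\geq0$ is then continuous on $[0,\infty)$ and $C^1$
on $(0,\infty)$, with
\[
-\cE'(t)=-\Re\int_\Omega\Big(\partial_tu\,\overline{\Phi_\zeta(u,v)}
+\partial_tv\,\overline{\Phi_\eta(u,v)}\Big)=\int_\Omega H_\Phi.
\]
Hence $\int_a^b\int_\Omega H_\Phi\leq\cE(a)$ for $0<a<b$. The case
$\Phi=|\zeta|^2+|\eta|^2$ shows that $\iint(|\nabla u|^2+|\nabla v|^2)<\infty$.
For any admissible $\Phi$ we have $|H_\Phi|\leq C(|\nabla u|^2+|\nabla v|^2)$,
so we can let $a\to0$ and $b\to\infty$.
\end{proof}

\section{Truncated power functions}\label{s:powers}

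Fix $\e\in(0,1)$. For $\alpha\in\R$ and $s>0$ let
\[
\theta_\alpha(s)=\frac1{1+\e s^\alpha},\qquad
w_\alpha(s)=s^\alpha\theta_\alpha(s)\leq\min\{s^\alpha,1/\e\}.
\]
Differentiating, we find
\begin{equation}\label{eq:w}
sw_\alpha'=\alpha\theta_\alpha w_\alpha,\qquad
s^2w_\alpha''=\big(\alpha(2\theta_\alpha-1)-1\big)\,sw_\alpha'.
\end{equation}
For $r\in\{p,q\}$ and $\zeta\in\C$ define
\[
G_r(\zeta)=r\int_0^{|\zeta|}s\,w_{r-2}(s)\,ds,\qquad
\Gamma_r(\zeta)=r\,w_{r-2}(|\zeta|)\,\zeta,\qquad\Gamma_r(0)=0.
\]
Thus $\Gamma_r$ is the gradient of $G_r$, read as a complex number, and
$G_r(\zeta)$ increases to $|\zeta|^r$ as $\e\downarrow0$.

\begin{lem}\label{l:G}
Let $r\in\{p,q\}$.
\begin{itemize}
\item[(i)] The function $G_r$ is of class $C^2$, with bounded second
derivatives.
\item[(ii)] For $\zeta\neq0$ we have
$|\zeta|^2w_{p-2}(|\zeta|)\leq G_p(\zeta)$ and
$|\Gamma_r(\zeta)|^2\leq2r^2w_{r-2}(|\zeta|)\,G_r(\zeta)$.
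\item[(iii)] If $M\in\{A,B\}$ and $\varphi\in H_0^1(\Omega)$, then almost
everywhere
\[
\Re\sk{M\nabla\varphi}{\nabla[\Gamma_r(\varphi)]}
\geq\frac\Delta2\,\theta_{r-2}(|\varphi|)^2\,S_r(\varphi)\geq0,
\]
where the middle expression is read as $0$ on $\{\varphi=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $w=w_{r-2}$ and $\theta=\theta_{r-2}$, both evaluated at $|\zeta|$.

(i) Let $\zeta\neq0$ and $\omega=\zeta/|\zeta|$. By \eqref{eq:w}, the
differential of $\Gamma_r$ at $\zeta$ is the map
\begin{equation}\label{eq:dGamma}
\omega h\longmapsto r\,w\,\omega\,\big(h+(r-2)\theta\Re h\big),\qquad h\in\C.
\end{equation}
It is bounded uniformly in $\zeta$. As $\zeta\to0$, $w$ has a finite limit and
$(r-2)\theta w\to0$, because $w\to0$ if $r>2$ and $\theta\to0$ if $r<2$. So the
differential extends continuously to the origin.

(ii) Since $\theta_{p-2}$ and $w_{q-2}$ are nonincreasing,
\[
G_p(\zeta)\geq\theta_{p-2}(|\zeta|)|\zeta|^p=|\zeta|^2w_{p-2}(|\zeta|),
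\qquad
G_q(\zeta)\geq\frac q2\,|\zeta|^2w_{q-2}(|\zeta|).
\]
In both cases $|\zeta|^2w\leq2G_r$, and $|\Gamma_r|^2=r^2w^2|\zeta|^2$.

(iii) By (F3) we only need to consider points where $\zeta=\varphi(x)\neq0$.
Write $\nabla\varphi=\omega\xi$. As $\xi+(r-2)\Re\xi=\frac r2\cI_r\xi$, formula
\eqref{eq:dGamma} gives
\[
\nabla[\Gamma_r(\varphi)]
=r\,w\,\omega\,\Big((1-\theta)\,\xi+\theta\,\frac r2\,\cI_r\xi\Big).
\]
Pair this with $M\nabla\varphi=\omega M\xi$ and take real parts. The first term
is nonnegative by \eqref{eq:ell}. The second is at least
$\frac{r^2}2\theta w\Delta|\xi|^2$, and $\theta w=\theta^2|\varphi|^{r-2}$.
\end{proof}

\begin{prop}\label{p:diag}
We have
\[
\iint S_p(u)\leq\frac2\Delta\|f\|_p^p,\qquad
\iint S_q(v)\leq\frac2\Delta\|g\|_q^q.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:flow} to $\Phi=G_p(\zeta)$ and to $\Phi=G_q(\eta)$, and use
Lemma~\ref{l:G}(iii). As $\e\downarrow0$ we have $\theta_{r-2}\uparrow1$, and
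monotone convergence gives the result.
\end{proof}

\section{Proof of the bilinear embedding}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:weight}}

Define the following functions of $(\zeta,\eta)\in\C^2$:
\[
\rho=\e+G_p(\zeta)+G_q(\eta),\qquad W=w_\gamma(\rho),\qquad\Phi=|\zeta|^2W.
\]
Write $W'=w_\gamma'(\rho)$ and $W''=w_\gamma''(\rho)$. All we need to know about
the size of $W$ is that
\begin{equation}\label{eq:W}
0\leq\rho W'\leq W,\qquad\rho^2|W''|\leq2W,\qquad|\zeta|^2W\leq\rho.
\end{equation}
The first two bounds follow from \eqref{eq:w}. If $|\zeta|^p\leq\rho$, the third
holds because $W\leq\rho^{1-2/p}$. Otherwise
$W\leq w_\gamma(|\zeta|^p)=w_{p-2}(|\zeta|)$, and it follows from
Lemma~\ref{l:G}(ii).

The function $\Phi$ is admissible. Indeed, it is $C^2$ because $\rho\geq\e$.
Lemma~\ref{l:G} gives $|D\rho|^2\leq C\rho$ and $|D^2\rho|\leq C$, with
constants depending on $\e$ and $p$. So, by \eqref{eq:W},
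\[
|D^2\Phi|\leq C\Big(W+\frac{|\zeta|W}{\sqrt\rho}+\frac{|\zeta|^2W}\rho\Big)
\leq C\big(W+\sqrt W+1\big),
\]
and $W\leq1/\e$.

\subsubsection*{Lower estimate of $H_\Phi$}

With $\chi=|\zeta|^2W'\geq0$ we have
\[
\Phi_\zeta=2W\zeta+\chi\,\Gamma_p(\zeta),\qquad
\Phi_\eta=\chi\,\Gamma_q(\eta).
\]
We now evaluate $\rho$, $W$ and $\chi$ at $(u,v)$, and set
\[
m=|\Gamma_p(u)||\nabla u|+|\Gamma_q(v)||\nabla v|.
\]
Expand $H_\Phi$ by the product rule. The two terms in which the gradient falls
on $\Gamma_p(u)$ or $\Gamma_q(v)$ are nonnegative by Lemma~\ref{l:G}(iii), and
we discard them. Applying \eqref{eq:ell} to the others, we get
\[
H_\Phi\geq2\lambda W|\nabla u|^2-2\Lambda|u||\nabla u||\nabla W|
-\Lambda m|\nabla\chi|.
\]
Since $|\nabla\rho|\leq m$, it follows from \eqref{eq:W} that
\[
|\nabla W|\leq\frac{Wm}\rho,\qquad
|\nabla\chi|\leq\frac{2W|u||\nabla u|}\rho+\frac{2W|u|^2m}{\rho^2}.
\]
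In terms of $X=\sqrt W\,|\nabla u|$ and $Y=\sqrt W\,|u|\,m/\rho$, this yields
\[
H_\Phi\geq2\lambda X^2-4\Lambda XY-2\Lambda Y^2
\geq\lambda X^2-\frac{6\Lambda^2}\lambda\,Y^2.
\]
By the last bound in \eqref{eq:W}, $Y^2\leq m^2/\rho$. By Lemma~\ref{l:G}(ii),
the bound $w_\alpha(s)\leq s^\alpha$ and the Cauchy--Schwarz inequality,
\[
m\leq\sqrt{2G_p(u)S_p(u)}+\sqrt{2G_q(v)S_q(v)}
\leq\sqrt{2\rho\,\big(S_p(u)+S_q(v)\big)}.
\]
We conclude that
\begin{equation}\label{eq:key}
\lambda W|\nabla u|^2\leq H_\Phi+\frac{12\Lambda^2}\lambda\big(S_p(u)+S_q(v)\big).
\end{equation}

\subsubsection*{Integration and passage to the limit}

Let $E=\|f\|_p^p+\|g\|_q^q$. Integrating \eqref{eq:key} and using
Lemma~\ref{l:flow} and Proposition~\ref{p:diag}, we obtain
\[
\lambda\iint W|\nabla u|^2
\leq\int_\Omega|f|^2\big(\e+|f|^p+|g|^q\big)^\gamma
+\frac{24\Lambda^2}{\lambda\Delta}\,E.
\]
Now let $\e\to0$. On the left, $W\to(|u|^p+|v|^q)^\gamma$ pointwise, and we use
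Fatou's lemma. The integrand on the right is dominated by $|f|^2+|f|^p+|g|^q$,
and its limit is at most $|f|^p+|g|^q$. Therefore
\[
\lambda\iint\big(|u|^p+|v|^q\big)^\gamma|\nabla u|^2
\leq\Big(1+\frac{24\Lambda^2}{\lambda\Delta}\Big)E
\leq\frac{25\Lambda^2}{\lambda\Delta}\,E,
\]
because $\lambda\Delta\leq\Lambda^2$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

By homogeneity we may assume that $\|f\|_p=\|g\|_q=1$. By (F3), the set
$\{v=0\}$ does not contribute to the integral. Elsewhere
$|v|^{2-q}=|v|^{q\gamma}\leq(|u|^p+|v|^q)^\gamma$. Hence the Cauchy--Schwarz
inequality, Theorem~\ref{t:weight} and Proposition~\ref{p:diag} give
\begin{align*}
\iint|\nabla u||\nabla v|
&\leq\Big(\iint\big(|u|^p+|v|^q\big)^\gamma|\nabla u|^2\Big)^{1/2}
\Big(\frac1{q^2}\iint S_q(v)\Big)^{1/2}\\
&\leq\Big(\frac{50\Lambda^2}{\lambda^2\Delta}\Big)^{1/2}
\Big(\frac2{q^2\Delta}\Big)^{1/2}
=\frac{10}{q\Delta}\cdot\frac\Lambda\lambda.
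\end{align*}
Since $q>1$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Convexity of power
functions and bilinear embedding for divergence-form operators with complex
coefficients}, J. Eur. Math. Soc. 22 (2020); arXiv:1611.00653.

\bibitem{CD2} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Bilinear embedding for
divergence-form operators with complex coefficients on irregular domains},
Calc. Var. Partial Differential Equations 59 (2020); arXiv:1905.01374.

\bibitem{CD3} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Bilinear embedding for
Schr\"odinger-type operators with complex coefficients}, arXiv:1908.00143.

\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the
$L^p$-dissipativity of second order differential operators with complex
coefficients}, J. Math. Pures Appl. 84 (2005).

\bibitem{DP} M. Dindo\v{s} and J. Pipher, \emph{Regularity theory for solutions
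to second order elliptic operators with complex coefficients and the $L^p$
Dirichlet problem}, Adv. Math. 341 (2019); arXiv:1612.01568.

\bibitem{DV} O. Dragi\v{c}evi\'c and A. Volberg, \emph{Bilinear embedding for
real elliptic differential operators in divergence form with potentials},
J. Funct. Anal. 261 (2011); arXiv:1105.6319.

\bibitem{E} M. Egert, \emph{On $p$-elliptic divergence form operators and
holomorphic semigroups}, J. Evol. Equ. 20 (2020); arXiv:1812.09154.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KS} V. Kova\v{c} and K. A. \v{S}kreb, \emph{Bilinear embedding in Orlicz
spaces for divergence-form operators with complex coefficients},
arXiv:2110.15812.

\bibitem{MP} L. L. Morelato and A. Poggio, \emph{Bilinear embedding for
divergence-form operators with first-order terms and negative potentials},
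arXiv:2605.14699.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function:
applications to estimates for singular integral operators and to other classical
problems of harmonic analysis}, Algebra i Analiz 8 (1996).

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains},
Princeton University Press, 2005.

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the
Ahlfors--Beurling operator: weakly quasiregular maps on the plane are
quasiregular}, Duke Math. J. 112 (2002).

\end{thebibliography}

\end{document}
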